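# Completing the Square: A Short Proof of the Optimal Advertising and Subscription Menu

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that sells both subscriptions and advertising must assign each consumer a quality, an ad load, and a price. Ji, Xu, and Feng (2026) show that the optimal menu of a large language model (LLM) platform has up to four segments, running from a zero-quality baseline to ad-free service. We give a short, self-contained proof of their theorem in full. One identity rewrites virtual surplus as a constant minus three weighted squares. The optimal ad load can then be read off as a weighted average of zero and one. The same formula locates the segments and shows that the menu is incentive compatible. The proof takes no derivatives and does not require virtual surplus to be concave.

## 1. Introduction

Choosing a plan for an LLM user means choosing quality and advertising together. Ads lower what quality is worth to the user, while quality raises what ads are worth to the platform. Ji, Xu, and Feng (2026), henceforth JXF, solve the resulting screening problem. Their Theorem 1 divides consumers into those who receive no quality, those who receive quality with full advertising, those who see some ads, and those who see none.

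The interaction between the two instruments makes this theorem harder to prove than to state. The optimum can lie in the interior or on several parts of the boundary, and the objective need not be concave. The solutions in the different regions must also fit together into a monotone schedule. We ask: *Can one formula establish both the global optimality of each plan and the incentive compatibility of the menu?*

It can. For types whose ad load involves a trade-off, we show that choosing the load $\alpha\in[0,1]$ amounts to minimizing

$$A\alpha^2+B(1-\alpha)^2,$$

where $A$ is positive and rises with the consumer's type, and $B$ falls with it. This has three consequences.

First, the global optimum is immediate. It is the weighted average $B/(A+B)$ when $B>0$, and it is zero otherwise. Curvature never has to be checked.

Second, the segments need no separate derivation. Advertising starts to fall where $A$ becomes positive and disappears where $B$ reaches zero.

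Third, the same formula shows that the ad load falls with type and that quality rises. Effective quality therefore rises, which is all that implementation requires.

Our contribution is this argument. The model, the thresholds, and the theorem belong to JXF. We use none of their lemmas, and the appendix proves every step, including the standard reduction to virtual surplus.

## 2. Literature Review

We draw on two streams of work, monopoly screening and screening with advertising, and then compare our proof with its closest predecessors.

The first stream supplies the method. Mussa and Rosen (1978) and Myerson (1981) eliminate payments, maximize virtual surplus type by type, and check monotonicity afterward. Our Lemma 1 is this classical reduction, with the familiar Riemann-sum proof of the payment formula. Apt and Heering (2022) discuss elementary proofs of that formula.

The second stream adds advertising. Ichihashi, Jeon, and Kim (2026) study a platform that allocates content and ads, and show that ad revenue leads it to serve consumers with negative virtual values. Paramahamsa (2026) applies duality methods to a two-dimensional screening problem with advertisements. JXF make quality costly to produce for each consumer and let it affect both ad revenue and the harm from ads.

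The only earlier proofs of the theorem that we know are in JXF. Their main proof applies the envelope theorem of Milgrom and Segal (2002), solves two first-order conditions, checks the Hessian on the middle segment, and locates the thresholds through boundary derivatives. A second envelope argument gives weak monotonicity. Strict monotonicity on the middle segment combines revealed preference, uniqueness, and a first-order condition.

The closest antecedent is in their appendix. For several variants of the model, JXF optimize out quality and study a function of the ad load alone, and we take this step from them. Their treatment of mixed ad degradation contains the baseline as a special case and establishes global optimality. It uses the two endpoint derivatives of the reduced function, its curvature, and a comparison of its endpoint values, followed by revealed preference. In the baseline, those endpoint derivatives are our $B$ and $-A$. We use them as weights in an exact expression for the objective. That expression replaces the derivative tests, the curvature check, the endpoint comparison, and the indirect monotonicity arguments.

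## 3. Model

We work with the main specification of JXF.

### 3.1. Consumers and Plans

A consumer's type $\theta$ is private and uniformly distributed on $[0,1]$. A plan consists of a quality $q\in[0,1]$, an ad load $\alpha\in[0,1]$, and a payment $T\ge0$. It gives the consumer utility $\theta g-T$, where

$$g=q(1-\delta\alpha)$$

is *effective quality*. The platform pays the production cost $q^2/2$ and collects advertising revenue

$$R(q,\alpha)=\lambda q\alpha+\bar r\left(\alpha-\frac{\alpha^2}{2}\right).$$

**Assumption 1 (Market Regularity).** $0<\lambda<\delta<1$ and $0<\bar r<\delta-\lambda$.

### 3.2. Mechanism Design Problem

A mechanism is a measurable assignment of plans $(q(\theta),\alpha(\theta),T(\theta))$ to types. Write $g(\theta)$ for the effective quality of type $\theta$'s plan and $U(\theta):=\theta g(\theta)-T(\theta)$ for her utility. The mechanism is *feasible* if, for all $\theta,t\in[0,1]$,

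$$U(\theta)\ge\theta g(t)-T(t)\quad\text{(IC)},\qquad\qquad U(\theta)\ge0\quad\text{(IR)}.$$

The platform chooses a feasible mechanism to maximize

$$\Pi=\int_0^1\left[T(\theta)+R(q(\theta),\alpha(\theta))-\frac{q(\theta)^2}{2}\right]d\theta .$$

## 4. Optimal Mechanism

We remove payments from the problem, solve it for each type, and assemble the solutions into a menu. The following functions of $\theta$ appear throughout, usually without their argument:

$$v:=2\theta-1,\qquad \Delta:=\delta v-\lambda,\qquad m:=v-\Delta=(1-\delta)v+\lambda .$$

Here $v$ is the virtual value, $\Delta$ is the net virtual cost of advertising per unit of quality, and $m$ is the virtual return to quality under full advertising. We write $x^+:=\max\{x,0\}$.

### 4.1. Reduction to Virtual Surplus

The virtual surplus $vg+R-q^2/2$ equals

$$\mathcal V(\theta;q,\alpha)=q(v-\Delta\alpha)-\frac{q^2}{2}+\bar r\left(\alpha-\frac{\alpha^2}{2}\right).\tag{1}$$

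**Lemma 1 (Payments and Profit).**

(a) *Every feasible mechanism has profit $\Pi=\int_0^1\mathcal V(\theta;q(\theta),\alpha(\theta))\,d\theta$ and payments*

$$T(\theta)=\theta g(\theta)-\int_0^\theta g(s)\,ds=\int_0^\theta\bigl[g(\theta)-g(s)\bigr]\,ds.\tag{2}$$

(b) *Any measurable allocation $(q,\alpha):[0,1]\to[0,1]^2$ with non-decreasing $g$ is feasible when combined with the payments (2).*

### 4.2. Pointwise Optimization

Define the two weights

$$A:=m\Delta,\qquad B:=\bar r-v\Delta,\qquad\text{so that}\qquad A+B=\bar r-\Delta^2 .$$

When $\Delta>0$, the weight $A$ is the marginal gain from trimming ads on the best fully advertised plan. The weight $B$ is the marginal gain from introducing ads on the best ad-free plan. The proof rests on the identity

$$\boxed{\;2\mathcal V=v^2+B-(q-v+\Delta\alpha)^2-A\alpha^2-B(1-\alpha)^2.\;}\tag{3}$$

Quality enters only the first square, and the other two pull the ad load toward zero and one.

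**Proposition 1 (Pointwise Optimum).** *For each $\theta$, the function $\mathcal V(\theta;\cdot,\cdot)$ has a unique maximizer over $q\ge0$ and $\alpha\in[0,1]$. It is*

$$\begin{aligned}
\alpha^*&=1, & q^*&=m^+ &&\text{if }\Delta\le0,\\[2pt]
\alpha^*&=\frac{B^+}{A+B^+}, & q^*&=m+\Delta(1-\alpha^*) &&\text{if }\Delta>0.
\end{aligned}\tag{4}$$

The proposition covers types for which $\mathcal V$ is not concave. Such types do occur under Assumption 1. At $(\delta,\lambda,\bar r)=(0.6,0.2,0.15)$, the parameters of JXF's Figure 3, the Hessian determinant $\bar r-\Delta^2$ equals $-0.01$ at $\theta=1$. Identity (3) handles them along with all other ad-free types, using only that $A>0\ge B$.

### 4.3. Characterization of the Optimal Mechanism

The segment boundaries are zeros of $m$, $\Delta$, and $B$, in that order.

**Definition 1 (Thresholds).**

$$\underline\theta:=\frac12-\frac{\lambda}{2(1-\delta)},\qquad
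\theta_1:=\frac12+\frac{\lambda}{2\delta},\qquad
\theta_2:=\frac{2\delta+\lambda+\sqrt{\lambda^2+4\delta\bar r}}{4\delta}.$$

**Theorem 1 (Optimal Mechanism; Ji, Xu, and Feng 2026).** *Under Assumption 1, the allocation (4) with the payments (2) is optimal, and every optimal mechanism agrees with it for almost every type. The thresholds satisfy $\underline\theta<1/2<\theta_1<\theta_2<1$ and divide $[0,1]$ into up to four segments.*

(a) **Zero-quality baseline** *($\theta\le\underline\theta$, empty if $\underline\theta<0$): $q^*=0$, $\alpha^*=1$, and $T^*=0$.*

(b) **Positive quality with full advertising** *($\underline\theta<\theta\le\theta_1$): $q^*=(2\theta-1)(1-\delta)+\lambda>0$ and $\alpha^*=1$. Every type $\theta>0$ in this segment pays a positive price, while $T^*(0)=0$.*

(c) **Partial advertising** *($\theta_1<\theta<\theta_2$):*

$$\alpha^*=\frac{\bar r-v\Delta}{\bar r-\Delta^2}\in(0,1),\qquad q^*=\frac{\bar r\,(v-\Delta)}{\bar r-\Delta^2}.$$

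(d) **Ad-free service** *($\theta\ge\theta_2$): $q^*=2\theta-1$ and $\alpha^*=0$. These types pay more than all others.*

*The ad load $\alpha^*$ is non-increasing in type. Quality $q^*$, effective quality $g^*$, and the price $T^*$ are non-decreasing, and strictly increasing wherever $q^*>0$. In particular, no ironing is needed.*

JXF's statement asserts monotonicity of effective quality. Our proof obtains it from the separate monotonicity of the two instruments: higher types receive more quality and lose a smaller share of it to ads.

## 5. An Extension: Type Distributions and Compute Costs

The uniform distribution plays no part in (3), and a change in compute cost is only a change of units. The same proof therefore covers both variations.

**Proposition 2 (Regular Distributions and Cheaper Compute).** *Maintain Assumption 1. Let types have a distribution $F$ with a continuous positive density $f$ on $[0,1]$, and suppose that $v=\theta-(1-F)/f$ is strictly increasing. Let quality cost $\beta q^2/2$ and be bounded by $1/\beta$, where $\beta\in(0,1]$.*

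*Then the optimal allocation is $(q^*/\beta,\alpha^*)$, where $(q^*,\alpha^*)$ is given by (4) with this $v$ and with $\beta\bar r$ in place of $\bar r$. Lowering $\beta$ weakly raises every type's quality and weakly lowers every type's ad load.*

For uniform $F$, this recovers JXF's allocation under compute efficiency and its response to cheaper compute.

## 6. Conclusion

The four-segment menu follows from the standard payment formula and one quadratic identity. Wherever advertising involves a trade-off, the ad load balances two weights that move in opposite directions as the type rises. Their signs determine the segment, and their movement makes the menu implementable. The identity depends on quadratic costs and on the baseline forms of degradation and ad revenue. Other specifications, such as JXF's concave advertising premium, need their own arguments.

## Appendix: Proofs

### A.1. Proof of Lemma 1

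For $t<\theta$, the two IC constraints between these types are equivalent to

$$(\theta-t)\,g(t)\le U(\theta)-U(t)\le(\theta-t)\,g(\theta).\tag{5}$$

**Part (a).** Since $U(0)=-T(0)$, IR and $T(0)\ge0$ give $U(0)=0$. By (5), $g$ is non-decreasing. Summing (5) over a partition of $[0,\theta]$ places $U(\theta)$ between the left and right Riemann sums of $g$. Hence $U(\theta)=\int_0^\theta g$, which is (2). Exchanging the order of integration gives $\int_0^1U=\int_0^1(1-\theta)g$. Thus $\int_0^1T=\int_0^1vg$, and $\Pi=\int_0^1\mathcal V$.

**Part (b).** The payments (2) are nonnegative because $g$ is non-decreasing. They give $U(\theta)=\int_0^\theta g\ge0$, which is IR. Finally, (5) holds because the average of $g$ over $[t,\theta]$ lies between $g(t)$ and $g(\theta)$. ∎

### A.2. Proof of Proposition 1

**The identity.** By (1),

$$2\mathcal V+(q-v+\Delta\alpha)^2=(v-\Delta\alpha)^2+\bar r(2\alpha-\alpha^2)=v^2+2B\alpha-(A+B)\alpha^2 .$$

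The last expression equals $v^2+B-A\alpha^2-B(1-\alpha)^2$, which proves (3).

**Types with $\Delta\le0$.** For every $q\ge0$, (1) is strictly increasing in $\alpha$ on $[0,1]$. So $\alpha^*=1$, and the remaining objective $mq-q^2/2+\bar r/2$ is uniquely maximized at $q^*=m^+$.

**Types with $\Delta>0$.** Here $v>0$, so $m>0$ and $A>0$. For each $\alpha$, the first square in (3) vanishes exactly at $q=v-\Delta\alpha=m+\Delta(1-\alpha)>0$. It remains to minimize $A\alpha^2+B(1-\alpha)^2$ on $[0,1]$. If $B\le0$, the first term is strictly increasing and the second is non-decreasing, so $\alpha^*=0$. If $B>0$, then

$$A\alpha^2+B(1-\alpha)^2=(A+B)\left(\alpha-\frac{B}{A+B}\right)^2+\frac{AB}{A+B},$$

so $\alpha^*=B/(A+B)$. ∎

### A.3. Proof of Theorem 1

**Segments.** The functions $m$ and $\Delta$ are strictly increasing and vanish at $\underline\theta<1/2$ and $\theta_1\in(1/2,1)$, respectively. On $[\theta_1,1]$, the functions $v$, $m$, and $\Delta$ are all nonnegative and strictly increasing. There $A$ increases from zero, while $B$ strictly decreases from $\bar r>0$ to $\bar r-(\delta-\lambda)<0$. So $B$ has exactly one zero in $(\theta_1,1)$, and solving $\delta v^2-\lambda v=\bar r$ identifies it as $\theta_2$.

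The allocations in (a)–(d) are now the cases of (4). In (c), $A$ and $B$ are positive with sum $\bar r-\Delta^2$, and $q^*=m+\Delta A/(A+B)=m\bar r/(\bar r-\Delta^2)$.

**Monotonicity.** On $[0,\theta_1]$ we have $\alpha^*=1$ and $q^*=m^+$. The two lines of (4) agree at $\theta_1$, where $A=0$. On $[\theta_1,1]$, $A$ rises and $B^+$ weakly falls, so $\alpha^*$ is non-increasing and $q^*=m+\Delta(1-\alpha^*)$ is strictly increasing. Hence $q^*$ and $g^*=q^*(1-\delta\alpha^*)$ are non-decreasing on $[0,1]$, and strictly increasing wherever $q^*>0$. Also $q^*\le q^*(1)=1$, so the quality ceiling is respected.

**Optimality.** By Lemma 1(b), $(q^*,\alpha^*,T^*)$ is feasible. By Lemma 1(a) and Proposition 1, no feasible mechanism earns more. One that earns as much must have the same allocation almost everywhere, and hence, by (2), the same payments almost everywhere.

**Prices.** By (2), $T^*=0$ at $\theta=0$ and throughout segment (a). For $t<\theta$, (2) and the monotonicity of $g^*$ give

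$$T^*(\theta)-T^*(t)\ge\int_t^\theta\bigl[g^*(\theta)-g^*(s)\bigr]\,ds\ge0,$$

and the integral is positive whenever $q^*(\theta)>0$. This proves the remaining claims about prices. ∎

### A.4. Proof of Proposition 2

Use $\beta q$ and $\beta T$ as the choice variables and multiply profit by $\beta$. The result is the problem with unit cost parameter, unit ceiling, and $\beta\bar r$ in place of $\bar r$. Assumption 1 still holds.

In the proof of Lemma 1, exchanging integrals now gives $\int U\,dF=\int(1-F)g\,d\theta$, so $\Pi=\int\mathcal V\,dF$ with the new $v$. Apart from the explicit threshold values, Sections A.2 and A.3 use only that $v$ is continuous and strictly increasing, with $v(0)<0$ and $v(1)=1$. These properties hold here, so the allocation is as stated.

Finally, lowering $\beta$ lowers $B=\beta\bar r-v\Delta$ and leaves $m$, $\Delta$, and $A$ unchanged. By (4), $\alpha^*$ weakly falls and $q^*$ weakly rises. Hence $q^*/\beta$ weakly rises as well. ∎
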